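\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{Tidal black holes on the brane and their singular embedding space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We continue static spherically symmetric metrics on a vacuum Randall--Sundrum brane into the bulk, without truncating any expansion. If the brane metric is analytic at spatial infinity and its projected Weyl tensor decays more slowly than $r^{-5}$, the bulk is shown to contain a naked Kasner singularity at a finite distance from the brane. This covers the tidal Reissner--Nordstr\"om black hole for every nonzero tidal charge $Q$, however small. When $|Q|$ is large in units of the bulk curvature radius, we also follow the horizon to its end. Its radius collapses to zero for $Q<0$ and diverges for $Q>0$, at a distance which we compute, and the curvature diverges there.
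\end{abstract}

\section{Introduction}

The gravitational equations induced on a brane \cite{SMS} do not form a closed system. They admit many static black holes, and each must be continued into the bulk before one can tell whether it is acceptable. In the Randall--Sundrum model \cite{RS} the Schwarzschild metric continues to the black string \cite{CHR}, and localized black holes have been constructed numerically \cite{KTN,FW}. For the tidal black hole \cite{DMPR} and the metrics of \cite{GM,CFM}, no exact empty bulk is known. The exact embedding of the tidal metric in \cite{NK} requires bulk matter.

Several approximate methods have been applied to this problem. Chamblin, Reall, Shinkai and Shiromizu \cite{CRSS} evolved the tidal data numerically and found pathological features. Casadio and Mazzacurati \cite{CM} expanded the bulk metric in $1/r$, leaving convergence open, and found indications that horizons can close off with bounded curvature. The same method later suggested a range of tidal charges with a regular bulk \cite{CMi}. Hoff da Silva and da Rocha \cite{HR} kept the Taylor series in the extra coordinate $y$ up to second order, located a zero of $g_{\theta\theta}$, and argued that it is a singularity. At such a zero, however, the neglected terms are not under control. It is also known that the tidal metric lacks the far field of linearized gravity with a regular bulk \cite{GT,MK}, but this does not say what the nonlinear bulk does.

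In this paper we answer the question of \cite{HR} with the full Einstein equations. We consider brane metrics
\begin{equation}\label{brane}
-F\,dt^2+\frac{dr^2}{H}+r^2d\Omega^2,\qquad
F=1-\frac{2M}{r}+\frac{Q}{r^2}+\cdots,\quad H=1-\frac{2M'}{r}+\cdots,
\end{equation}
with vanishing scalar curvature, where both series converge for large $r$. The bulk curvature radius is $\ell$. We prove two statements.

\medskip\noindent
\textbf{A.} \emph{Suppose that the projected Weyl tensor is not $O(r^{-5})$. Equivalently, either $M'=M$ and $Q\neq0$, or $M'\neq M$. Then there is an $r_1$ such that, from every brane point with $r\ge r_1$, a spacelike curve of finite length runs through the bulk and ends at a curvature singularity. If $d$ is the remaining length, the Kretschmann scalar grows at least as $d^{-4}$, and the scale factors in the directions $t,r,\theta$ behave as $d^{\,p_i(r)}$. Light from the singularity reaches the brane in finite time. As $r\to\infty$, the exponents tend to}
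\begin{align}
&p_1=p_2=\frac{1+\sqrt3\sgn Q}{4},\qquad p_3=\frac{1-\sqrt3\sgn Q}{4} &&(M'=M),\label{pI}\\
&p_1=\frac14,\quad p_2=\frac14+\frac{\sgn(M'-M)}{\sqrt2},\quad p_3=\frac14-\frac{\sgn(M'-M)}{2\sqrt2} &&(M'\ne M).\label{pII}
\end{align}

\noindent
\textbf{B.} \emph{There is an absolute constant $C$ with the following property. Let $F=H=1-2M/r+Q/r^2$ with $M\ge0$, $Q\le M^2$ and $|Q|\ge C\ell^2$. Then the singularity extends over all $r\ge r_h=M+\sqrt{M^2-Q}$. The horizon is regular up to the proper distance}
\begin{equation}\label{y0}
y_0=\frac{\ell}{4}\left[\ln\frac{4\sqrt3\,r_h^4}{|Q|\ell^2}+o(1)\right]
\end{equation}
\emph{from the brane, where it meets the singularity. Its radius behaves as $(y_0-y)^{p_3+o(1)}$, with $p_3$ as in (\ref{pI}). Here $o(1)\to0$ as $|Q|/\ell^2\to\infty$, uniformly in $M$.}

\medskip
Statement A needs no lower bound on $|Q|/\ell^2$. The reason is that far from the black hole, at depths $\ell e^{y/\ell}\sim r$, the effect of the tidal term does not decay with $r$. The bulk approaches a scale invariant geometry there. Static geometries of this kind are warped products with an $AdS_2$ factor \cite{HLW}, and their equations were integrated numerically by Kaus and Reall \cite{KR} in a study of extremal horizons. We prove that the limit geometry is singular for every $Q\neq0$, and that the singularity persists in the actual bulk.

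Section 2 collects the field equations. In Section 3 the expansion along the extra dimension is shown to converge. Section 4 treats the two possible limit geometries. In Section 5 we continue the actual solution up to the singularity and apply the result to the tidal horizon. Section 6 contains our conclusions.

\section{A short review of the field equations}

We set $\ell=1$, so that ${}^{(5)}R_{AB}=-4g_{AB}$. The brane is empty and $Z_2$ symmetric, and its tension is tuned to give a vanishing effective cosmological constant. The junction condition is then $K^\mu_{\ \nu}=-\delta^\mu_\nu$, with the normal pointing into the bulk. The constraints reduce to the vanishing of the scalar curvature of the brane, and the projected Weyl tensor is $E_{\mu\nu}=-R_{\mu\nu}$ \cite{SMS}.

For the ansatz $F=H=1-2M/r+\psi$ of \cite{HR}, the constraint reads $d^2(r^2\psi)/dr^2=0$. Thus $\psi$ consists of a mass shift and a tidal term $Q/r^2$. In particular, the Kottler term $\psi\propto r^2$ considered there cannot occur on this brane. The tidal metric is the only admissible member of that class besides the Schwarzschild metric.

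With $w=\ln r$, we write the bulk metric as
\begin{equation}\label{ansatz}
L^2d\tau^2-Fe^{2n}dt^2+\frac{e^{2a}}{F}dw^2+e^{2b}d\Omega^2 ,
\end{equation}
where $L=e^\lambda$, $n$, $a$, $b$ depend on $(\tau,w)$ and $F$ is the function in (\ref{brane}). Dots and primes on functions denote $\partial_\tau$ and $\partial_w$. The index $i=1,2,3$ labels the directions $t,w,\theta$, and \emph{sums over $i$ count $i=3$ twice}. The principal curvatures of a slice are $(K_1,K_2,K_3)=(\dot n,\dot a,\dot b)/L$. With $K=\sum K_i$, the Einstein equations are
\begin{align}
L^{-1}\dot K_i+KK_i&=4+\cR_i-\cL_i,\label{evol}\\
K^2-\textstyle\sum K_i^2&=12+\textstyle\sum\cR_i,\label{ham}
\end{align}
together with the momentum constraint. Here $\cR_i$ are the Ricci eigenvalues of the slice and $\cL_i$ are the eigenvalues of $L^{-1}\nabla\nabla L$. Writing $T=Fn'+F'/2$, one has
\begin{equation}\label{ricci}
\begin{aligned}
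\cR_1&=-e^{-2a}\,[T'+T(n'-a'+2b')],\\
\cR_2&=\cR_1-2Fe^{-2a}\,[b''+b'(b'-a'-n')],\\
\cR_3&=e^{-2b}-e^{-2a}\,[(Fb')'+Fb'(n'-a'+2b')],\\
\cL_1&=e^{-2a}T\lambda',\qquad \cL_3=Fe^{-2a}b'\lambda',\\
\cL_2&=\cL_1+Fe^{-2a}\,[\lambda''+\lambda'(\lambda'-a'-n')].
\end{aligned}
\end{equation}
These expressions are regular at $F=0$.

Two general facts will be used. First, the constraints propagate. Suppose that an analytic metric satisfies (\ref{evol}), possibly with a constant multiple of (\ref{ham}) added. The Bianchi identity is then a linear homogeneous system for the two constraints, solved for their $\tau$ derivatives. They therefore vanish everywhere if they vanish initially.

Second, restricting to analytic solutions loses nothing. In a smooth static spherically symmetric bulk, take isothermal coordinates on the two-dimensional orbit space, with the brane as a coordinate line. The three metric functions obey an analytic semilinear system whose principal part is the Laplacian, and the junction condition is an analytic Neumann condition. The solution is thus analytic up to the brane \cite[Sect.~6.7]{Mo}. By the Cauchy--Kovalevskaya theorem and analytic continuation, it is determined by (\ref{brane}), and we may speak of \emph{the} bulk.

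On the brane $n=0$, $b=w$ and $a=w+a_0$, where $a_0=\frac12\ln(F/H)$. At order $r^{-3}$, Eq.~(\ref{ricci}) gives $(\cR_1,\cR_2,\cR_3)=(M'-M)(0,-2,1)r^{-3}$. If $M'=M$, the constraint forces the $r^{-2}$ coefficients of $F$ and $H$ to agree, and the leading term is $Q(-1,-1,1)r^{-4}$. This proves the equivalence stated in A. On the brane we can therefore write
\begin{equation}
\cR_i=q\,r^{-m}\rho_i(r),
\end{equation}
with $\rho_i$ analytic in $1/r$. We shall study three limits at once:
\begin{itemize}
\item[I.] A fixed metric with $M'=M$, $Q\ne0$, and $r\to\infty$. Here $m=4$, $q=|Q|$ and $\rho(\infty)=\sgn Q\,(-1,-1,1)$.
\item[II.] A fixed metric with $M'\ne M$, and $r\to\infty$. Here $m=3$, $q=|M'-M|$ and $\rho(\infty)=\sgn(M'-M)\,(0,-2,1)$.
\item[III.] The tidal metric of B with $|Q|\to\infty$, for any $M$ and any $r\ge r_h$. Here $m=4$, $q=|Q|$ and $\rho\equiv\sgn Q\,(-1,-1,1)$. Note that $M\le r_h$ and $|Q|\le r_h^2$.
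\end{itemize}

\section{The expansion along the extra dimension}

Near the brane we use Gaussian coordinates, $\tau=y$ and $L=1$, and put
\begin{equation}
n=u_1-y,\qquad a=u_2+a_0+w-y,\qquad b=u_3+w-y,\qquad v_i=\dot u_i .
\end{equation}
The initial conditions are $u=v=0$ at $y=0$. Let $\kappa=m/4$ and
\begin{equation}
\varpi=\frac14\ln\frac{r^m}{q},\qquad \zeta=e^{y-\varpi},\qquad \chi=\frac{e^{2\varpi}}{r^2},\qquad X=\Big(\frac{r_0}{r}\Big)^{1/2},
\end{equation}
where $r_0$ is a constant. Then $e^{2y}/r^2=\chi\zeta^2$. In limits I and III, $\chi=|Q|^{-1/2}$. In limit II, $\chi$ is a constant multiple of $X$.

By (\ref{ricci}),
\begin{equation}
\cR_i=\zeta^4e^{-2y}\rho_i(X)+\zeta^2\mathcal N_i(u).
\end{equation}
Each $\mathcal N_i$ is a finite sum of terms of the forms
\begin{equation}\label{terms}
c\,(e^{l(u)}-1),\qquad c\,e^{l(u)}u_j',\qquad c\,e^{l(u)}u_j'',\qquad c\,e^{l(u)}u_j'u_k',
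\end{equation}
where $l$ is a linear form and $c=c(X)$ is $\chi$ times a function built from $F$ and $a_0$.

Let $B$ bound the sums of the moduli of the Taylor coefficients in $X$ of every $c$ and $\rho_i$. In limits I and II, $B$ is finite once $r_0$ is large. In limit III we choose $r_0=r_he^{-\Theta}/16$, with $\Theta$ to be fixed later. Then $F$ is a polynomial in $X$ with coefficients bounded in terms of $\Theta$, so $c=O(\chi)$. Whatever $\Theta$ is, we may thus take $B=1$ for large $|Q|$.

With $U=\sum v_i$, Eq.~(\ref{evol}) reads $\dot v_i-4v_i=\cR_i+U-Uv_i$, and (\ref{ham}) reads $6U=U^2-\sum v_j^2-\sum\cR_j$. We use the latter to eliminate the linear term $U$. Since $\sum\rho_i=0$, the result is
\begin{equation}\label{gauss}
\dot v_i-4v_i=\zeta^4e^{-2y}\rho_i+\zeta^2\widetilde{\mathcal N}_i(u)+\mathcal B_i(v),
\end{equation}
where $\widetilde{\mathcal N}_i=\mathcal N_i-\frac16\sum\mathcal N_j$ and $\mathcal B_i=\frac16(U^2-\sum v_j^2)-Uv_i$.

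We solve (\ref{gauss}) by a version of the classical method of majorants, using series
\begin{equation}
f=\sum_{k,j\ge0}f_{kj}(y)\,\zeta^kX^j .
\end{equation}
The coefficients are continuous on the sector $|\arg y|\le\pi/4$, are holomorphic inside it, and have a limit as $y\to\infty$ in the sector. We write $|f_{kj}|$ for the supremum norm. On the $(k,j)$ term, $\partial_y$ acts as $d/dy+k$, and $\partial_w$ acts as multiplication by $-(\kappa k+j/2)$. For $\eta>0$ define
\begin{equation}
\omega_{kj}=\eta^k\binom{k+j}{k}^{-1},\qquad
\|f\|=\sum\omega_{kj}|f_{kj}|,\qquad \|f\|_1=\sum(1+k)\,\omega_{kj}|f_{kj}| .
\end{equation}
Vandermonde's identity gives $\omega_{k+k',j+j'}\le\omega_{kj}\omega_{k'j'}$, so both norms are submultiplicative. By the binomial theorem, a series with $\|f\|<\infty$ converges absolutely and uniformly for $|\zeta|/\eta+|X|\le1$.

For $k\ge1$, integration along the segment from $0$ to $y$ defines
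\begin{equation}
(J_kg)(y)=\int_0^ye^{-k(y-y')}g(y')\,dy',\qquad |J_kg|\le\frac{\sqrt2}{k}|g| .
\end{equation}
This operator preserves our class of coefficients, and $(J_kg)(\infty)=g(\infty)/k$. We seek $v$ divisible by $\zeta^4$. Then $u_{kj}=J_kv_{kj}$, so $\|u\|_1\le2\|v\|$. Equation (\ref{gauss}) and the initial conditions become
\begin{equation}\label{fix1}
v=\tfrac12\zeta^4(1-e^{-2y})\rho+J\big[\zeta^2\widetilde{\mathcal N}(u)+\mathcal B(v)\big].
\end{equation}
Here $J$ acts on the $(k,j)$ coefficient as $J_{k-4}$, and only $k\ge6$ occurs in the bracket.

The two $w$ derivatives in $\widetilde{\mathcal N}$ cause no loss. Let $\Pi$ be a product of series $f,g,\dots$ carrying at most two $w$ derivatives in total, and let $\Pi$ be divisible by $\zeta^4$. The derivatives multiply the majorant of its $(k,j)$ coefficient by at most $(k+j)^2$. For $k\ge4$,
\begin{equation}
\frac{\sqrt2\,(k+j)^2}{k-2}\,\frac{\omega_{k+2,j}}{\omega_{kj}}
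=\frac{\sqrt2\,\eta^2(k+1)(k+2)(k+j)^2}{(k-2)(k+j+1)(k+j+2)}\le5\eta^2(1+k).
\end{equation}
Hence
\begin{equation}\label{key1}
\|J(\zeta^2\Pi)\|\le5\eta^2\,\|f\|_1\|g\|_1\cdots .
\end{equation}

The first term of (\ref{fix1}) has norm at most $B\eta^4$. Apply (\ref{key1}) to the terms (\ref{terms}), and recall that $\mathcal B$ is quadratic. On the ball $\|v\|\le2B\eta^4$, the right side of (\ref{fix1}) then has Lipschitz constant $O(\eta^2)$. For $\eta$ small, depending only on $B$, it is a contraction of this ball. The fixed point is real for real arguments and depends in a Lipschitz way on the coefficients $c$. The constraints hold on the brane, so it solves all the Einstein equations.

We have thus obtained the exact bulk for $\zeta\le\eta/2$, $X\le1/2$. It begins with
\begin{equation}\label{lead}
u_i=\tfrac18\rho_i\,\zeta^4(1-e^{-2y})^2+O(\zeta^5).
\end{equation}
Regrouped in powers of $1/r$, the series is the multipole expansion of \cite{CM}, which therefore converges for large $r$.

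Now take any of the three limits with $\zeta$ fixed. In each of them $\varpi\to\infty$, and hence $y\to\infty$; in limit III this follows from $r\ge|Q|^{1/2}$. In limits I and II also $X\to0$. In limit III, $v$ differs by $O(\chi)$ from the solution with $c=0$, which depends only on $\sgn Q$. Dominated convergence gives
\begin{equation}\label{limit}
u\to u^\infty(\zeta)=\tfrac18\rho(\infty)\zeta^4+O(\zeta^5),\qquad v\to\zeta\,\partial_\zeta u^\infty .
\end{equation}
The convergence is uniform for $|\zeta|\le\eta/2$ and for \emph{complex} $w$ in a disc $|w-w_0|\le\Theta$ about the real point $w_0$ under consideration, for any fixed $\Theta$. Indeed, the corresponding values of $y$ eventually lie in the sector, and $|X|\le1/4$ on the disc. Derivatives converge by Cauchy's estimates, so $u^\infty$ solves the limiting equations, including the constraints.

\section{General cases for the limit geometry}

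The limit (\ref{limit}) depends on one variable only. We now continue it beyond the small values of $\zeta$ covered by the series. There are two cases, according to whether $\chi$ tends to zero.

\subsection*{The case $\chi\to0$}

In limits II and III we have $\cR_i\to0$, so that $\dot K_i+KK_i=4$ and $K^2-\sum K_i^2=12$. The trace obeys $\dot K+K^2=16$, and the traceless part of $K_i$ is inversely proportional to the volume element. Matching to (\ref{limit}), with $\rho=\rho(\infty)$ and $|\rho|^2=\sum\rho_i^2$, gives
\begin{equation}\label{flat}
K_i=-\coth4d+\frac{\sqrt{12}\,\rho_i}{|\rho|\sinh4d},\qquad d=\ln\frac{\zeta_*}{\zeta},\qquad \zeta_*^4=\frac{8\sqrt3}{|\rho|}.
\end{equation}
Introduce a harmonic time by $d\tau=dy/L$, with $L$ proportional to the volume element, that is, to $\sinh4d$. Then $\tau\to\infty$ as $d\to0$, and $LK_i$ tends to a negative multiple of
\begin{equation}
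p_i=\frac14-\frac{\sqrt3}{2}\frac{\rho_i}{|\rho|}.
\end{equation}
These are the exponents (\ref{pII}) in limit II and (\ref{pI}) in limit III.

\subsection*{The case $\chi>0$}

In limit I we have $F\to1$ and $a_0\to0$, and the functions $a$, $b$ and $n+w$ depend only on $\xi=\ln\zeta$. Put
\[
A^2=1+e^{2a},\qquad \Gamma^2=1+e^{-2a},\qquad R=e^b,\qquad ds=\frac{d\xi}{\Gamma},\qquad d\hat w=dw+\frac{d\xi}{A^2}.
\]
Since $dy=d\xi+dw$, we have $dy^2+e^{2a}dw^2=ds^2+A^2d\hat w^2$. Also $n+\hat w$ is a function of $s$, and the $(s,\hat w)$ Einstein equation says that it equals $\ln A$ up to a constant. After rescaling $t$, the limit metric is
\begin{equation}
ds^2+A^2\big(d\hat w^2-e^{-2\hat w}dt^2\big)+R^2d\Omega^2,
\end{equation}
in agreement with \cite{HLW}. In terms of $\alpha=-A_s/A$ and $\beta=-R_s/R$, the Einstein equations are those of \cite{KR}:
\begin{gather}
\alpha_s=2\alpha(\alpha+\beta)-4+A^{-2},\qquad \beta_s=2\beta(\alpha+\beta)-4-R^{-2},\label{ode}\\
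\alpha^2+\beta^2+4\alpha\beta=6-A^{-2}+R^{-2}.\label{odec}
\end{gather}
Consider the Weyl components $W_A=1-A^{-2}-\alpha^2$ and $W_R=1+R^{-2}-\beta^2$. Equations (\ref{ode}) and (\ref{odec}) give
\begin{gather}
(W_A)_s=\alpha(3W_A-W_R),\qquad (W_R)_s=\beta(3W_R-W_A),\label{weyl}\\
W_A+W_R=4\alpha\beta-4,\qquad (\alpha+\beta)_s=\alpha^2+\beta^2-2.\label{ray}
\end{gather}

For our solution, $\alpha=(1-\zeta\partial_\zeta u_2^\infty)/\Gamma$ and $\beta=\Gamma(1-\zeta\partial_\zeta u_3^\infty)$. Using (\ref{limit}) and $\Gamma^2=1+\chi\zeta^2+O(\zeta^6)$, we find, up to terms $O(\zeta^5)$,
\[
W_R=-W_A=\zeta^4\sgn Q,\qquad \alpha+\beta=2+\tfrac14\chi^2\zeta^4 .
\]
At a sufficiently small value $\zeta=\delta$ we therefore have
\begin{equation}\label{cone}
\alpha>0,\qquad\beta>0,\qquad\alpha+\beta>2,\qquad W_AW_R<0,\qquad \sgn W_R=\sgn Q .
\end{equation}
We show in three steps that (\ref{cone}) forces a Kasner singularity.

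\emph{The solution has finite length.} By (\ref{ray}), $(\alpha+\beta)_s\ge\frac12(\alpha+\beta)^2-2$. Hence $\alpha+\beta$ stays above $2$, and the maximal interval of existence ends at a finite $s_*$. The volume factor $L=A^2R^2$ decreases.

\emph{One of the radii turns around.} As long as $\alpha,\beta>0$, Eq.~(\ref{weyl}) shows that $W_A$ and $W_R$ keep their signs, that their moduli increase, and that $|W_R|R^3$ increases. If $W_R>0$, then $W_R\le1+R^{-2}$. If $W_R<0$, then $-W_R=W_A+4-4\alpha\beta\le5$. Either bound keeps $R$ away from zero, and (\ref{odec}) then bounds $\alpha$, $\beta$ and $A^{-1}$. If this lasted until $s_*$, the solution could be extended. So there is a first $s_1<s_*$ at which $\alpha$ or $\beta$ vanishes.

If $Q<0$, then $W_R<0$ gives $\beta^2>1$. Thus $\alpha(s_1)=0$, and $W_A>0$ gives $A(s_1)>1$. If $Q>0$, suppose that $\alpha(s_1)=0$. Then $A^{-2}=1-W_A=5+W_R>5$, so $\alpha_s(s_1)>0$ by (\ref{ode}). This is impossible at a first zero, and therefore $\beta(s_1)=0$.

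\emph{The end is of Kasner type.} In the harmonic time $d\tau=ds/L$, let $V_A=\partial_\tau\ln A$ and $V_R=\partial_\tau\ln R$. Then $V_A+V_R<0$ and
\begin{gather}
\dot V_A=4L^2-A^2R^4,\qquad \dot V_R=4L^2+A^4R^2,\label{harm}\\
V_A^2+V_R^2+4V_AV_R=6L^2-A^2R^4+A^4R^2.\label{harmc}
\end{gather}
Moreover $\int L^2d\tau=\int L\,ds<\infty$.

For $Q<0$, we have $\dot V_A=L^2(4-A^{-2})>0$ while $A\ge1$. After $s_1$, therefore, $V_A$ increases to a finite positive limit. Since $V_R$ is increasing and negative, it converges too.

For $Q>0$, $R$ increases after $s_1$, so $A$ decreases and $\int A^4R^2d\tau=\int A^2ds<\infty$. Thus $V_R$ increases to a finite positive limit. The right side of (\ref{harmc}) is bounded above by $6L^2+L^2/R^2$, so $V_A$ is bounded. Since $V_A-4\int L^2d\tau$ decreases, $V_A$ converges.

In both cases the velocities are bounded, so the solution exists for all $\tau$. By (\ref{harm}), the terms $L^2$, $A^2R^4$ and $A^4R^2$ are integrable. Their logarithmic derivatives are bounded, so they tend to zero. The limiting velocities thus satisfy $V_A^2+V_R^2+4V_AV_R=0$ and $V_A+V_R\le0$, and one of them is positive. It follows that
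\[
V_R=-(2+\sqrt3)V_A<0\quad(Q<0),\qquad V_A=-(2+\sqrt3)V_R<0\quad(Q>0).
\]
Dividing by $2V_A+2V_R$ gives exactly the exponents (\ref{pI}).

\section{The singularity and the tidal horizon}

It remains to pass from the limit geometry to the actual bulk. We fix $\delta\le\eta/4$, small enough for (\ref{cone}) in limit I, and restart the evolution on the hypersurface $S$ given by $\zeta=\delta$.

Along $S$ one has $dy=\kappa\,dw$. With $\Gamma^2=1+\kappa^2Fe^{-2a}$, the unit normal is $\Gamma^{-1}(\partial_y-\kappa Fe^{-2a}\partial_w)$. The induced metric has the form of a slice of (\ref{ansatz}), with $a$ replaced by $a+\ln\Gamma$. Its principal curvatures, in terms of the Gaussian functions, are
\begin{equation}\label{dataS}
\begin{gathered}
K_1=\Gamma^{-1}(\partial_yn-\kappa e^{-2a}T),\qquad K_3=\Gamma^{-1}(\partial_yb-\kappa e^{-2a}Fb'),\\
K_2=e^{-a}\Big[\partial_y(e^a/\Gamma)-\kappa F(e^{-a}/\Gamma)'-\tfrac12\kappa F'e^{-a}/\Gamma\Big].
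\end{gathered}
\end{equation}

Beyond $S$ we use (\ref{ansatz}) in a harmonic gauge, with $\tau=0$ on $S$:
\begin{equation}
\phi=\big(n+\varpi,\ a+\tfrac12\ln\chi,\ b+\tfrac12\ln\chi\big),\qquad \lambda=\phi_1+\phi_2+2\phi_3 .
\end{equation}
Then $K=\dot\lambda/L$, and (\ref{evol}) becomes
\begin{equation}\label{evol2}
\ddot\phi=4e^{2\lambda}(1,1,1)+\chi\,e^{2\lambda-2\phi_3}(0,0,1)-e^{2\lambda-2\phi_2}\,\mathcal P .
\end{equation}
By (\ref{ricci}), $\mathcal P$ is a linear combination of $1$, $\phi_j'$, $\phi_j''$ and $\phi_j'\phi_k'$. Its coefficients are constant linear combinations of $\chi F$, $\chi F'$ and $\chi F''$.

In each of the three limits, the coefficients of (\ref{evol2}) tend to constants. By (\ref{limit}) and (\ref{dataS}), so do the data $\phi$ and $\dot\phi_i=LK_i$ on $S$. Both convergences are uniform on any fixed complex disc $|w-w_0|\le\Theta$. We denote by $\epsilon$ the largest deviation of the coefficients and data from their limits on this disc.

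Section 4 shows that the limiting equation with the limiting data has a $w$-independent solution $\phi_*(\tau)$ for all $\tau\ge0$. Moreover, $\dot\phi_*$ tends to a negative multiple of $(p_1,p_2,p_3)$, with $\sum p_i=1$ and every $p_i<1$. Hence, for some $\mu>0$, the three exponentials in (\ref{evol2}) are $O(e^{-4\mu\tau})$ on $\phi_*$.

\subsection*{Continuation up to the singularity}

That spatial derivatives become negligible when $p_i<1$ is the familiar mechanism behind Kasner-like singularities \cite{DHRW}. Here we need it for data on a regular slice. We give a direct proof with a shrinking radius of analyticity, as in the abstract Cauchy--Kovalevskaya theorem \cite{Ni}.

Write $\phi=\phi_*+(1+\tau)f$, and let $f^{(0)},f^{(1)}$ be the initial values of $\phi-\phi_*$ and $\dot\phi-\dot\phi_*$. Write the difference between (\ref{evol2}) and the limiting equation for $\phi_*$ as $\ddot\phi-\ddot\phi_*=e^{-2\mu\tau}\mathcal G(f)$. Then
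\begin{equation}\label{fix2}
f=\frac{f^{(0)}+\tau f^{(1)}}{1+\tau}+I\mathcal G(f),\qquad
(Ig)(\tau)=\int_0^\tau\frac{\tau-\tau'}{1+\tau}\,e^{-2\mu\tau'}g(\tau')\,d\tau' .
\end{equation}

Expand the exponentials of $f$ in $\mathcal G$, and split each coefficient of (\ref{evol2}) into its limit and its deviation. A term of degree $\nu$ in $f$ carries at most two $w$ derivatives and at most one deviation. For $\nu=0$ it must carry a deviation. Since $\sup_\tau e^{-2\mu\tau}(1+\tau)^\nu\le e^{2\mu}\nu!/(2\mu)^\nu$, the scalar factors of the terms of degree $\nu$ have total size at most $C_1^{\nu+1}$, uniformly in $\tau$. The constant $C_1$ depends only on the limiting problem.

For $f=\sum_kf_k(\tau)(w-w_0)^k$ with continuous coefficients, and for $N\ge1$, define
\begin{equation}
\|f\|_N=\sum_k\sup_{\tau\ge0}\sigma(\tau)^{k+1}|f_k(\tau)|,\qquad \sigma(\tau)=\exp(Ne^{-\mu\tau})\ge1 .
\end{equation}
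Let $\Pi$ be a product of such series $f,g,\dots$ with at most two $w$ derivatives in total. Its coefficients satisfy
\begin{equation}\label{coef}
|\Pi_k(\tau)|\le(k+2)^2\sigma(\tau)^{-(k+1)}m_k,\qquad \sum_km_k\le\|f\|_N\|g\|_N\cdots .
\end{equation}
For $0\le\tau'\le\tau$, put $x=e^{-\mu\tau'}-e^{-\mu\tau}$. Then $\sigma(\tau')=\sigma(\tau)e^{Nx}$, and
\[
\frac{\tau-\tau'}{1+\tau}\le\min(1,\tau-\tau')\le\frac{x\,e^{\mu\tau'}}{1-e^{-\mu}} .
\]
Changing the integration variable to $x$ gives
\[
\sigma(\tau)^{k+1}|(I\Pi)_k|\le\frac{(k+2)^2m_k}{\mu(1-e^{-\mu})}\int_0^\infty xe^{-(k+1)Nx}dx\le\frac{4m_k}{\mu(1-e^{-\mu})N^2}.
\]
Thus $\|I\Pi\|_N\le C_2N^{-2}\|f\|_N\|g\|_N\cdots$, with $C_2$ independent of $N$.

Suppose that the deviations have norm at most $1$. On the ball $\|f\|_N\le1/(2C_1)$, the right side of (\ref{fix2}) then has Lipschitz constant at most $C_3N^{-2}$, with $C_3$ independent of $N$. We fix $N$ so that this is at most $1/2$, and we fix $\Theta=2e^N$. By Cauchy's estimates, the deviations and the data have norm at most $2e^N\epsilon$. For small $\epsilon$, Eq.~(\ref{fix2}) therefore has a solution with $\|f\|_N=O(\epsilon)$, defined for all $\tau\ge0$.

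The constants have been chosen in the order $\eta,\delta,N,\Theta$. Only afterwards is $\epsilon$ made small, by taking $w_0$ large in limits I and II, or $|Q|$ large in limit III.

By the uniqueness part of the abstract Cauchy--Kovalevskaya theorem \cite{Ni}, the solution is also analytic in $\tau$, and the solutions built around different real $w_0$ agree on overlaps. The constraints hold on $S$ and propagate. The resulting Einstein metric has the same Cauchy data on $S$ as the metric of Section 3, so it is the analytic continuation of the latter.

By (\ref{coef}), $\mathcal G(f)=O(\epsilon)$ uniformly for $|w-w_0|\le1/2$. Integrating twice in $\tau$ gives
\begin{equation}\label{asym}
\phi=\tau V(w)+\phi_\infty(w)+O(e^{-\mu\tau}),\qquad V=\dot\phi_*(\infty)+O(\epsilon),
\end{equation}
and this may be differentiated. The remaining length along a line of constant $w$ is $d=\int_\tau^\infty L\,d\tau$. It is finite, and $d/L\to1/|\sum V_i|$. The scale factors are therefore asymptotic to multiples of $d^{\,p_i(r)}$, where
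\[
p_i(r)=\frac{V_i}{\sum V_j}=p_i+O(\epsilon).
\]
Multiplying (\ref{ham}) by $L^2$ and letting $\tau\to\infty$ gives the Kasner relation $\sum p_i(r)^2=1$.

The sectional curvature of the plane tangent to the spheres is
\[
k_{\theta\varphi}=e^{-2b}-L^{-2}\dot b^2-Fe^{-2a}b'^2 .
\]
By (\ref{asym}), $d^2k_{\theta\varphi}\to-p_3(r)^2\ne0$. For a static metric the Kretschmann scalar is a sum of squares, so
\begin{equation}\label{kret}
{}^{(5)}R_{ABCD}\,{}^{(5)}R^{ABCD}\ \ge\ 4k_{\theta\varphi}^2\ \sim\ \frac{4p_3(r)^4}{d^4}.
\end{equation}

Finally, a null curve at fixed $w$ and fixed angles obeys $|dt|=Le^{-n}F^{-1/2}|d\tau|$. The right side decays exponentially, because $p_1(r)<1$. Where $F>0$, such a curve travels from the singularity to $S$, and from there along $y$ to the brane, in finite Killing time. Limits I and II now give statement A. The curve in that statement is a line of constant $r$, first in the Gaussian and then in the harmonic coordinates.

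\subsection*{The horizon}

In limit III the construction applies to every $w_0\ge\ln r_h$. We must check that $F=0$ remains a regular horizon. Let $\Delta=a-n-w$, which vanishes on the brane together with $\partial_y\Delta$. By (\ref{ricci}), the differences $\cR_2-\cR_1$ and $\cL_2-\cL_1$ are divisible by $F$.

In the Gaussian region, $\ddot\Delta+K\dot\Delta=\cR_2-\cR_1$, so $\Delta/F$ is analytic. On $S$, both $\ln\Gamma$ and $K_2-K_1$ are then divisible by $F$, by (\ref{dataS}). Beyond $S$, $\ddot\Delta=L^2(\cR_2-\cR_1-\cL_2+\cL_1)$, so $\Delta/F$ stays analytic. The $(t,r)$ part of the metric is
\begin{equation}
e^{2n}\Big(-F\,dt^2+\frac{dr^2}{F}\Big)+e^{2n}\,\frac{e^{2\Delta}-1}{F}\,dr^2 .
\end{equation}
It is regular across $r=r_h$ in the same Eddington--Finkelstein coordinates as the brane metric. The bound (\ref{kret}) extends to the horizon by continuity.

The proper length of the horizon is
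\[
y_0=\varpi(r_h)+\ln\delta+\int_0^\infty L\,d\tau .
\]
Since $\lambda=\lambda_*+O(\epsilon)(1+\tau)$, the integral tends to its value in the limit geometry, which is $\ln(\zeta_*/\delta)$ by (\ref{flat}). Here $|\rho|=2$, so $\zeta_*^4=4\sqrt3$. Restoring $\ell$, we obtain (\ref{y0}). The horizon radius $e^b$ behaves as $(y_0-y)^{p_3(r_h)}$, and statement B follows.

\section{Final remarks and outlook}

We have shown that a nonzero tidal charge always produces a naked singularity in an empty bulk. In the class $F=H$ of \cite{HR}, on a tuned vacuum brane, the Schwarzschild metric is thus the only one whose bulk is free of such a singularity at finite distance over large radii. The collapse of $g_{\theta\theta}$ at a singular point, proposed in \cite{HR} for a Kottler term, does take place for a negative tidal term. It does so with the exponent $2p_3\simeq(1+\sqrt3)/2$, which no polynomial in $y$ can reproduce. For a positive tidal term the spheres grow without bound instead.

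In particular, no range of tidal charges gives a regular bulk, although truncated series had suggested one \cite{CMi}. The metrics with $M'\neq M$ studied in \cite{CM} are singular as well, for both signs of $M'-M$. The singularity can be avoided only by changing the bulk equations, as in \cite{NK}, or by ending the bulk at a further boundary before the singularity is reached.

The fall-off $E_{\mu\nu}=O(r^{-5})$, which escapes our theorem, is the one found in linearized gravity with a regular bulk \cite{GT}. There is thus no conflict with the numerical black holes of \cite{KTN,FW}. Nor do we exclude the tidal metric as an approximation over a bounded range of radii.

Some questions remain open. For $|Q|\lesssim\ell^2$ we locate the singularity only at large $r$, and we do not determine how the horizon ends. We have also assumed spherical symmetry and analyticity at infinity. Rotating tidal black holes have the same leading tail, so we expect their bulk to be singular too, but our proof does not cover them.

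\end{document}
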